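\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Frozen and invariant quantum discord in bipartite systems of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The freezing of quantum discord under local noise is studied for arbitrary initial states. Under any Markovian noise on the unmeasured party, discord can be constant only on an initial time interval, after which it strictly decreases. For phase damping of that party we characterize, in all dimensions, the states for which this interval is nontrivial. In an optimal measurement basis they are, up to a phase gate, mixtures of product states on disjoint rectangles of levels. The supremum of the discord that remains invariant forever is shown to be $1/2+1/3+\dots+1/m$ nats, where $m$ is the dimension of the measured party. It is approached by states that lose the same amount of distillable entanglement. For qubit-qudit systems with both parties coupled to environments, we determine the states whose freezing needs no tuning of the decay rates, and show that amplitude damping admits none. Finally, under any Markovian dynamics that does not conserve discord altogether, almost no qubit-qudit state freezes on any time interval.
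\end{abstract}

\maketitle

\section{Introduction}

The parts of a composite quantum system can be correlated in ways that have no classical description. Entanglement is the best known example, but separable states can be nonclassical too. The standard measure of these more general correlations is the quantum discord of Ollivier and Zurek \cite{Zurek} and of Henderson and Vedral \cite{Henderson}. Its definition contains an optimization over measurements, so its dynamics are usually studied numerically or for special families of states.

Discord responds to an environment in unusual ways. Local noise on the measured party can create it \cite{Streltsov,Ciccarello}. Under dephasing it can stay frozen for a finite time \cite{Mazzola}, and even forever if the noise is non-Markovian \cite{Haikka}. Necessary and sufficient conditions for freezing are given for Bell diagonal states in Ref. \cite{You}. In Ref. \cite{Chanda} they are extended to two-qubit states with magnetization, provided that the optimal measurement lies along a coordinate axis. The authors of that work name as an open question the general property of a state that prevents the loss of its quantum correlations. Freezing has been related to the existence of a recovery channel, for geometric discords of Bell diagonal states \cite{Cianciaruso} and for coherence \cite{Yu}. Beyond two qubits, the results known to us concern particular families. These include a two-qutrit experiment \cite{Fu} and the qubit-qutrit states of Karpat and Gedik, whose discord was found numerically to be frozen \cite{Karpat1} or invariant \cite{Karpat2} under Markovian dephasing. A review is given in Ref. \cite{Review}. Khan and Ahmad \cite{Khan} studied the family of Ref. \cite{Karpat2} numerically under phase and amplitude damping of either or both parties. They concluded that freezing and invariance are confined to special cases, and they reported the generation of discord for several couplings.

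In this paper, we prove the first of these conclusions and identify the special cases, with no ansatz for the state or for the optimal measurement. Results 1 and 2 treat noise on the unmeasured party in all dimensions. Result 3 gives the supremum of the invariant discord. Result 4 treats the coupling of both parts of a qubit-qudit system, and Result 5 shows that the freezing states have measure zero for every coupling. We also treat the family of Ref. \cite{Khan} analytically. For the parameters used there, neither the reported generation by the qutrit's environment nor the reported initial growth under amplitude damping of the qubit occurs.

\section{Measures of quantum correlations}

Let the measured party $A$ have dimension $m\geq2$ and the other party $B$ dimension $d\geq2$. Logarithms are natural, $S$ is the von Neumann entropy and $I$ is the mutual information. For an orthonormal basis $\Pi=\{|k\rangle\}$ of $A$, let $\Pi\rho$ be the state after the measurement. The discord is $\D(\rho)=\min_\Pi\D_\Pi(\rho)$, where
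\begin{equation}
\D_\Pi(\rho)=I(\rho)-I(\Pi\rho)=[S(\Pi\rho)-S(\rho)]-[S(\Pi\rho^A)-S(\rho^A)]. \label{E1}
\end{equation}
A minimizing basis is called optimal. As in Ref. \cite{Khan}, we use projective measurements. The optimum over generalized measurements is attained with at most $m^2$ elements of rank one, that is, by a basis of a larger space $\mathbb{C}^{m^2}$. Results 1 and 2 therefore hold for that definition after embedding $A$ in this space. Result 3 holds for both definitions.

For a qubit we label the basis by its Bloch axis $n$. A qubit with Bloch vector $r$ has entropy $\ln2-f(|r|)$, where
\begin{equation}
f(x)=\tfrac12\left[(1+x)\ln(1+x)+(1-x)\ln(1-x)\right]=\sum_{\nu\geq1}\frac{x^{2\nu}}{2\nu(2\nu-1)}. \label{E2}
\end{equation}

Let $E$ purify $\rho$ and let $X$ record the outcome. The conditional states of $BE$ are pure, which gives the Koashi-Winter relation $\D_\Pi(\rho)=S(\rho^A)-I(X:E)$ \cite{Koashi}. After a channel $\Lambda$ on $B$ with environment $Y$, the purifying system is $EY$. Hence
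\begin{equation}
\D_\Pi(\rho)-\D_\Pi(\Lambda\rho)=I(X:Y|E)\geq0. \label{E3}
\end{equation}
This is the known monotonicity of discord under channels on the unmeasured party \cite{Piani}. It already excludes the generation by qutrit noise reported in Ref. \cite{Khan}.

\section{The system in noisy environment}

We describe the exposure of the two parties by $q=e^{-t\Gamma_A/2}$ and $s=t\Gamma_B$. Phase damping and amplitude damping of a qubit $A$ send the Bloch vector $(x,y,z)$, respectively, to
\begin{equation}
(qx,\,qy,\,z),\qquad (qx,\,qy,\,q^2z+1-q^2). \label{E4}
\end{equation}
By phase damping of $B$ we mean any Lindblad semigroup of the form
\begin{equation}
|j\rangle\langle j'|\mapsto e^{-s\kappa_{jj'}}|j\rangle\langle j'|,\qquad \kappa_{jj}=0,\quad\kappa_{jj'}>0\ \ (j\neq j'). \label{E5}
\end{equation}
Its limit is the complete dephasing $\Delta$. Under amplitude damping of $B$, each excited level decays to $|0\rangle$ with probability $1-e^{-s}$. This noise is relaxing, meaning that all states of $B$ tend to the same state.

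We first let only $B$ be coupled, to an arbitrary Lindblad semigroup. Call a basis $\Pi$ \emph{conserved} if $\D_\Pi(\rho(s))$ is the same for all $s\geq0$.

\textbf{Result 1.} \emph{There is $s^*\in[0,\infty]$ such that $\D(\rho(s))$ is constant up to $s^*$ and strictly decreasing afterwards. For $s>0$, $\D(\rho(s))=\D(\rho)$ if and only if some conserved basis is optimal for $\rho(s)$. If the noise is relaxing and $\D(\rho)>0$, then $s^*=0$.}

The no-jump term of the Dyson expansion gives $\rho(s+s')\geq M\rho(s)M^\dag$ with $M$ invertible, so the rank never decreases. The rank of an analytic family of matrices is maximal outside a discrete set. It is therefore constant for $s>0$, and $S(\rho(s))$ is analytic there. The same holds for $\Pi\rho(s)$, which obeys the same master equation. Thus $\D_\Pi(\rho(s))$ is analytic for $s>0$, continuous at $0$, and nonincreasing by Eq. (\ref{E3}).

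Suppose that the discord has the same value at $s_1<s_2$, and let $\Pi$ be any basis optimal at $s_1$. Then
\[
\D(\rho(s_2))\leq\D_\Pi(\rho(s_2))\leq\D_\Pi(\rho(s_1))=\D(\rho(s_1)).
\]
So $\Pi$ is optimal at $s_2$ and $\D_\Pi$ is constant on $[s_1,s_2]$. By analyticity, $\Pi$ is conserved. Conversely, a conserved basis that is optimal at $s$ gives $\D(\rho)\leq\D_\Pi(\rho)=\D(\rho(s))\leq\D(\rho)$. This proves the first two statements. Under relaxing noise $\rho(s)$ tends to a product state, so a conserved basis has $\D_\Pi=0$. This proves the third.

As an example, consider the qubit-qutrit family of Refs. \cite{Karpat2,Khan},
\begin{equation}
\rho_p=p|\Phi\rangle\langle\Phi|+(1-2p)|\Psi\rangle\langle\Psi|+p\,|+\rangle\langle+|\otimes|1\rangle\langle1|,\qquad0\leq p\leq\tfrac12, \label{E6}
\end{equation}
where $|\Phi\rangle=(|00\rangle+|12\rangle)/\sqrt2$ and $|\Psi\rangle=(|02\rangle+|10\rangle)/\sqrt2$. Put $c=(3p-1)/(1-p)$ and $b=e^{-s\kappa_{02}}$. Under phase damping of both parties, the block on the qutrit levels $0,2$ is Bell diagonal with correlations $(qb,-cqb,c)$. Therefore
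\begin{align*}
I(\rho)&=(1-p)[f(c)+f(qb)]+pf(q)-f(pq),\\
I(\Pi_n\rho)&=(1-p)f\Big(\sqrt{q^2b^2(n_x^2+c^2n_y^2)+c^2n_z^2}\Big)+pf(qn_x)-f(pqn_x).
\end{align*}
By Eq. (\ref{E2}) and $p\geq p^{2\nu}$, the second expression is convex in $(n_x^2,n_y^2,n_z^2)$. Its maximum is on a coordinate axis, and $y$ is never better than $z$. Thus
\begin{equation}
\D=\min\left\{(1-p)f(c),\ (1-p)f(qb)+pf(q)-f(pq)\right\}. \label{E7}
\end{equation}
The discord tends to zero whenever the qubit is dephased. For $q=1$ it is invariant exactly when $(1-p)f(c)\leq p\ln2-f(p)$. The right side increases with $p$, so the invariant discord of this family is below $0.32$ bit.

Next, let only the qubit be amplitude damped, with $\gamma=1-q^2$ small and $0<p<1/2$. We use $\D\leq S(\Pi_x\rho)-S(\rho)$, to which the qutrit level $1$ contributes $o(\gamma)$. The other block, normalized, splits into two $2\times2$ matrices with traces $(1\pm q^2c)/2$ and smaller eigenvalues $\gamma(1\mp c)/8+O(\gamma^2)$. After the measurement its entropy is $2\ln2-f(q)$. The terms $\gamma\ln\gamma$ cancel and leave
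\begin{equation}
\D\leq(1-p)\left[f(c)-\tfrac{\gamma}{2}\,c\tanh^{-1}c\right]+o(\gamma). \label{E8}
\end{equation}
The initial value is $(1-p)f(c)$. So for $p\neq1/3$ the discord starts by falling. This includes the values $p=0.15$ and $0.23$ used in Ref. \cite{Khan}.

\section{Exact Analysis}

We now turn to arbitrary initial states, beginning with phase damping of $B$ alone. Arrange the vectors $|k,j\rangle$, with $|k\rangle\in\Pi$, in an $m\times d$ array. A rectangle is a set $X_\alpha\times Y_\alpha$, where $X_\alpha$ is any set of rows and $Y_\alpha$ any set of columns. We call $\rho$ \emph{tiled} in the basis $\Pi$ if
\begin{equation}
\rho=V\Big(\sum_\alpha p_\alpha\,\tau_\alpha\otimes\omega_\alpha\Big)V^\dag,\qquad V|k,j\rangle=e^{i\theta_{kj}}|k,j\rangle, \label{E9}
\end{equation}
where the product states $\tau_\alpha\otimes\omega_\alpha$ are supported on pairwise disjoint rectangles. The phases are arbitrary, so a tiled state can be entangled.

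\textbf{Result 2.} \emph{Let $B$ be phase damped, with $m$ and $d$ arbitrary. The discord is frozen on $[0,s]$, $s>0$, if and only if $\rho$ is tiled in a basis that is optimal for $\rho(s)$. It is invariant for all times if and only if $\rho$ is tiled in a basis that is optimal for $\Delta\rho$. In both cases its value is}
\begin{equation}
\D_\Pi(\rho)=\sum_\alpha p_\alpha[S(\Pi\tau_\alpha)-S(\tau_\alpha)]-[S(\Pi\rho^A)-S(\rho^A)]. \label{E10}
\end{equation}

We show that $\Pi$ is conserved exactly when $\rho$ is tiled in $\Pi$. The terms of Eq. (\ref{E9}) have orthogonal supports before and after the measurement, and conjugation by $V$ commutes with the measurement and with the noise. This gives Eq. (\ref{E10}). The noise changes only the $\omega_\alpha$ and leaves $\rho^A$ fixed, so $\Pi$ is conserved.

Conversely, let $\D_\Pi(\rho)=\D_\Pi(\Delta\rho)$, and purify $\rho$ as $\sum_{k,j}|k,j\rangle|e_{kj}\rangle$. By Eq. (\ref{E3}), the state
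\[
\sum_{k,j}|k\rangle\langle k|_X\otimes|e_{kj}\rangle\langle e_{kj}|_E\otimes|j\rangle\langle j|_Y
\]
has $I(X:Y|E)=0$. By the theorem of Hayden, Jozsa, Petz and Winter \cite{Hayden}, there is then a decomposition $E=\bigoplus_\alpha E'_\alpha\otimes E''_\alpha$ in which this state equals $\bigoplus_\alpha p_\alpha\,\xi^\alpha_{XE'}\otimes\zeta^\alpha_{E''Y}$. Taking diagonal elements in $X$ and $Y$, we get
\begin{equation}
|e_{kj}\rangle\langle e_{kj}|=\bigoplus_\alpha p_\alpha\langle k|\xi^\alpha|k\rangle\otimes\langle j|\zeta^\alpha|j\rangle. \label{E11}
\end{equation}
For $p_\alpha>0$, let $X_\alpha$ and $Y_\alpha$ be the sets on which the two factors are nonzero. The left side has rank at most one. Hence the rectangles are disjoint and the nonzero factors have rank one. So $|e_{kj}\rangle=e^{i\theta_{kj}}\sqrt{p_\alpha}\,|\xi^\alpha_k\rangle|\zeta^\alpha_j\rangle$ on $X_\alpha\times Y_\alpha$, and $|e_{kj}\rangle=0$ outside the rectangles. Since $\langle k,j|\rho|k',j'\rangle=\langle e_{k'j'}|e_{kj}\rangle$, this is Eq. (\ref{E9}), with $\tau_\alpha$ and $\omega_\alpha$ the Gram matrices of the two sets of vectors. The first statement now follows from Result 1. The second follows from the same inequalities with $\Delta\rho$ in place of $\rho(s)$.

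For a qubit $A$, the smallest partner that allows nonzero invariant discord in a nonstationary state is a qutrit. Indeed, if $m=d=2$ and $\rho\neq\Delta\rho$, some rectangle contains both columns. If it has one row, then $\rho=\Pi\rho$ and $\D=0$. If it has two rows, then $I(\Pi\Delta\rho)=0$. Optimality of $\Pi$ then makes $\Delta\rho$ a product state, and again $\D=0$. For a qutrit, take
\begin{equation}
\rho=\tfrac23|\Omega\rangle\langle\Omega|+\tfrac13|02\rangle\langle02|,\quad|\Omega\rangle=\frac{|\psi_+\rangle|0\rangle+|\psi_-\rangle|1\rangle}{\sqrt2},\quad|\psi_\pm\rangle=\frac{|0\rangle\pm\sqrt3|1\rangle}{2}. \label{E12}
\end{equation}
This entangled state is tiled in the $z$ basis. In $\Delta\rho$ the three conditional Bloch vectors are coplanar and $120^\circ$ apart, and the best axis lies in their plane. At an angle $\theta$ from $z$ it gives the information $\frac13\sum_jf(\cos(\theta+2\pi j/3))$. By Eq. (\ref{E2}) this is a cosine series with nonnegative coefficients, so $\theta=0$ is optimal. The discord is therefore invariant and equals $\frac43-\frac12\log_23\approx0.54$ bit, more than the family (\ref{E6}) can keep. Larger partners do better still.

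\textbf{Result 3.} \emph{Let $h_m=\frac12+\frac13+\dots+\frac1m$. The supremum, over $d$ and over all states, of the discord that is invariant under phase damping of $B$ is $h_m$. It is approached by states whose initial distillable entanglement equals their discord. For a measured qubit it is $1/(2\ln2)\approx0.72$ bit.}

The upper bound is the argument of Jozsa, Robb and Wootters \cite{Jozsa}. Write $\eta(u)=-u\ln u$ and $H(\psi)=\sum_k\eta(|\langle k|\psi\rangle|^2)$. The average of $H(\psi)$ over Haar random bases is $h_m$ \cite{Jozsa}. For a state $\sum_jw_j|\psi_j\rangle\langle\psi_j|\otimes|j\rangle\langle j|$, Eq. (\ref{E1}) gives $\D_\Pi\leq\sum_jw_jH(\psi_j)$, so $\D\leq h_m$. Every separable state, and in particular $\Delta\rho$, arises from such a state by a channel on $B$.

For the lower bound we need a tiled state whose basis is exactly optimal. Take an even integer $N$ and a finite, permutation invariant set of probability vectors $\lambda^\alpha$ of length $m$. For $v\in\mathbb{Z}_N^m$ put
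\[
|\psi_{\alpha v}\rangle=\sum_k\sqrt{\lambda^\alpha_k}\,e^{2\pi iv_k/N}|k\rangle,\qquad|\Psi_\alpha\rangle=N^{-m/2}\sum_v|\psi_{\alpha v}\rangle|\alpha,v\rangle,
\]
where the $|\alpha,v\rangle$ are distinct levels of $B$. Let $\rho$ be the uniform mixture of the $\Psi_\alpha$ with total weight $1-\epsilon$, plus $m$ product states $|k\rangle|j_k\rangle$ on further distinct levels, each with weight $\epsilon/m$. This state is tiled and $\rho^A$ is maximally mixed. By Eq. (\ref{E10}), $\D_\Pi(\rho)$ is the average entanglement entropy of its pure components. Since $B$ can identify the component, this is also the distillable entanglement.

Let $\mu$ be the uniform distribution on the $\psi_{\alpha v}$, and define
\[
G_\mu(\phi)=\int\eta(|\langle\phi|\psi\rangle|^2)\,d\mu(\psi),\qquad G(\phi)=(1-\epsilon)G_\mu(\phi)+\frac\epsilon mH(\phi).
\]
A measurement with elements $c_i|\phi_i\rangle\langle\phi_i|$, where $\sum_ic_i=m$, lowers the mutual information of $\Delta\rho$ by $\sum_ic_iG(\phi_i)$. It is thus enough to show that the basis vectors, which all have the same value of $G$, minimize $G$.

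By symmetry, assume that $|\langle0|\phi\rangle|^2=1-\delta$ is the largest of the $|\langle k|\phi\rangle|^2$. Then $H(\phi)\geq\eta(\delta)$ and $H(\phi)\geq-\ln(1-\delta)\geq\delta$. The function $\eta(|z|^2)+3|z|^2$ is convex on the complex unit disc, because its radial derivative vanishes at $0$ and its second radial derivative is $-4\ln|z|$. Hence $G_\mu(\phi)+3\|\phi\|^2/m$ is convex on the unit ball. It is also invariant under $\mathrm{diag}(1,-1,\dots,-1)$. Comparing $\phi$ with the midpoint of $\phi$ and its reflection, and using $\eta((1-\delta)u)\geq(1-\delta)\eta(u)$ and $\eta\leq1/e$, we find
\begin{equation}
G_\mu(\phi)\geq(1-\delta)G_\mu(|0\rangle)-3\delta/m\geq G_\mu(|0\rangle)-2\delta. \label{E13}
\end{equation}
So $G(\phi)\geq G(|0\rangle)$ for $\delta\leq\delta_0=e^{-2m/\epsilon}$, for every such $\mu$. Now let $N$ grow and let the $\lambda^\alpha$ become uniformly distributed on the simplex. Then $\mu$ tends to the Haar measure, and $G_\mu\rightarrow h_m/m$ uniformly on unit vectors. Once $G_\mu$ varies by less than $\epsilon\delta_0/m$, the inequality holds for $\delta>\delta_0$ as well. By Result 2 the discord is then invariant. Its value $mG(|0\rangle)$ tends to $(1-\epsilon)h_m$, and $\epsilon>0$ is arbitrary. This proves Result 3.

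Next, we couple both parties. Let $A$ be a qubit, and write $\rho(q,s)$ for the evolved state. Freezing that needs no tuning of the decay rates means that the discord is constant on an open region of the $(q,s)$ plane. Noise on the qubit can increase the discord and can move the optimal axis, so monotonicity no longer decides the question.

\textbf{Result 4.} \emph{Let each part of a qubit-qudit system be phase or amplitude damped. Suppose that $\D(\rho(q,s))=\D_0>0$ on a nonempty open set. Then both noises are phase damping and, after a rotation of the qubit about $z$,}
\begin{equation}
\rho=U\Big[\sum_\alpha\tfrac12(1+c_\alpha\sigma_z)\otimes\omega_\alpha\Big]U^\dag+\chi,\qquad\langle\sigma_x\rangle\langle\sigma_z\rangle=0. \label{E14}
\end{equation}
\emph{Here $U=1\otimes P+\sigma_x\otimes(1-P)$ for a diagonal projector $P$, the operators $\omega_\alpha\geq0$ occupy disjoint sets of levels, and $\chi\geq0$ occupies the remaining levels and commutes with $\sigma_x\otimes1$. Conversely, for such a state and for all $(q,s)$,}
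\begin{equation}
\D_x(\rho(q,s))=\sum_\alpha f(c_\alpha)\,\Tr\,\omega_\alpha-f(\langle\sigma_z\rangle), \label{E15}
\end{equation}
\emph{so the discord is frozen wherever the axis $x$ is optimal.}

The averages refer to $\rho^A$. The class (\ref{E14}) contains the two-qubit states of Refs. \cite{Mazzola,Chanda} and the family (\ref{E6}), whose frozen region is given by Eq. (\ref{E7}). The proof has five steps.

\emph{(i) Reduction to an ensemble.} By Result 1, the noise on $B$ is phase damping. Fix $s_1$ and an interval of $q$ such that $(q,s_1)$ lies in the open set, and choose an optimal axis $n(q)$ at these points. The set of optimal axes is definable in the real field with exponentiation. This structure is o-minimal, so a definable choice exists, and its definable functions of one variable are piecewise analytic \cite{Dries}. We may thus take $n(q)$ analytic, and we shrink the interval freely below. By the proofs of Results 1 and 2, $n(q)$ is conserved under the noise on $B$, and $\rho(q,0)$ is tiled in this basis.

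Write $\Delta\rho(q,0)=\sum_{j\geq1}w_j\frac12(1+r_j(q)\cdot\sigma)\otimes|j\rangle\langle j|$, numbering the occupied levels from $1$. Let $r_0(q)$ be the mean Bloch vector, and put $w_0=-1$. Every $r_j(q)$ follows Eq. (\ref{E4}), and
\begin{equation}
F(q,n):=\D_n(\Delta\rho(q,0))=\sum_{j\geq0}w_j\left[f(|r_j(q)|)-f(n\cdot r_j(q))\right]. \label{E16}
\end{equation}
We have $F(q,n(q))=\D_0$. The axis $n(q)$ minimizes $\D_n(\rho(q,s_1))$. It also minimizes the nonnegative difference $\D_n(\rho(q,s_1))-F(q,n)$, which vanishes there. Both functions are differentiable along great circles. Indeed, the eigenvalues involved are analytic by Rellich's theorem \cite{Kato} and nonnegative, so their zeros are at least double. Hence $n(q)$ is a critical point of $F$ on the sphere.

For $0<q<1$, a vector $r_j(q)$ has unit length only if it is a pole fixed by the noise. Suppose in the next two steps that $n(q)$ is not identically $\pm\hat z$. Then we may assume that $F$ is smooth near the curve, and along the curve
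\begin{equation}
\partial F/\partial q=0,\qquad n\times\nabla_nF=0. \label{E17}
\end{equation}

\emph{(ii) The logarithms cancel.} We adapt the method of Ax \cite{Ax}. Up to a constant, $F=\sum_i\varepsilon_iu_i\ln u_i$. The $u_i>0$ are the functions $1\pm n\cdot r_j$ and, for nonconstant $|r_j|$, the functions $1\pm|r_j|$. The $\varepsilon_i$ are constants, and so is $\sum_i\varepsilon_iu_i$. Regard the $u_i$, taken along the curve, as elements of the field $\mathbb{F}$ of meromorphic functions of $q$ on the interval. Choose among them a maximal set $g_1,\dots,g_M$ such that no nontrivial product of integer powers is constant. With $L_0=1$ and $L_l=\ln g_l$, we have $\ln u_i=\sum_{l\geq0}e_{il}L_l$, where the $e_{il}$ are real constants, rational for $l\geq1$. Put $a_l=\sum_i\varepsilon_ie_{il}u_i$, so that $\sum_la_lL_l$ is constant.

Let $T$ be any $\mathbb{C}$-linear derivation of $\mathbb{F}$. The $u_i$ are algebraic in $(q,n)$, so the chain rule applies to them, and $n\cdot Tn=0$. Equation (\ref{E17}) gives
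\[
\sum_{l\geq0}(Ta_l)L_l=\sum_i\varepsilon_i(Tu_i)\ln u_i=\frac{\partial F}{\partial q}\,Tq+\nabla_nF\cdot Tn=0.
\]
Hence $\sum_{l\geq1}a_lTL_l=0$. Also $\sum_{l\geq1}a_lTg_l/g_l=\sum_i\varepsilon_iTu_i=0$. Therefore, for every $T$,
\begin{equation}
\sum_{l\geq1}a_l\,\Theta_l(T)=0,\qquad\Theta_l(T):=TL_l-Tg_l/g_l. \label{E18}
\end{equation}
A direct calculation shows that $\frac{d}{dq}\Theta_l(T)=\Theta_l([\frac{d}{dq},T])$. So the derivatives of the coefficients of any relation of the form (\ref{E18}) again form such a relation. If a nonzero relation exists, take a shortest one with one coefficient equal to $1$. Its derivative is shorter and must vanish, so its coefficients are constants.

We now use a lemma of Ax and Rosenlicht \cite{Ax,Rosenlicht}. It states that if constants $\beta_\nu$ are linearly independent over $\mathbb{Q}$ and $\sum_\nu\beta_\nu Tv_\nu/v_\nu=Tv$ for all $T$, with $v,v_\nu\in\mathbb{F}$, then every $v_\nu$ is constant. Write the coefficients of our relation as integer combinations of such $\beta_\nu$. The lemma then makes a nontrivial product of powers of the $g_l$ constant, contrary to their choice. Thus $a_l=0$ for $l\geq1$, and $a_0$ is constant.

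\emph{(iii) The motion of the axis.} Each $a_l$ is an algebraic function of $q$ plus $n\cdot W_l(q)$, where $W_l$ is a combination of the $r_j(q)$ with constant real coefficients. Moreover $\nabla_nF=\sum_lL_lW_l$. Suppose that two of the $W_l$ are not parallel. Then $n(q)$ is algebraic, because two of its projections are algebraic and $|n|=1$. So are the $g_l$. Ax's theorem \cite{Ax} states that $\mathbb{C}(g_1,\dots,g_M,L_1,\dots,L_M)$ has transcendence degree at least $M+1$ when $M\geq1$. Hence $L_0,\dots,L_M$ are linearly independent over the algebraic functions. Equation (\ref{E17}) now gives $n\times W_l=0$ for all $l$, a contradiction. All the $W_l$ are therefore parallel, and two cases remain.

(a) If $\nabla_nF$ does not vanish identically, then $n=\pm W/|W|$ for one of these vectors. By Eq. (\ref{E4}) it has the form $W=(qW_x,qW_y,W_z(q))$, with $W_x,W_y$ constant and $W_z$ a polynomial, which is constant for phase damping. We include the postponed case $n=\pm\hat z$ here, with $W=\hat z$.

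(b) If $\nabla_nF=0$, then $\sum_{j\geq0}w_j(n\cdot r_j)\tanh^{-1}(n\cdot r_j)=0$. Since $x\tanh^{-1}x$ is strictly convex, all the $n\cdot r_j$ are equal. So $F(q,0)=\D_0$.

The function $F(q,W/|W|)$ in case (a), or $F(q,0)$ in case (b), is analytic on $0<q<1$. It therefore equals $\D_0$ on this whole range. Let $q\rightarrow0$. Under amplitude damping all $r_j$ tend to $\hat z$, so $F\rightarrow0$, which is excluded. The qubit is thus phase damped. In case (a) with $W_z\neq0$, the axis and all $r_j$ become parallel to $\hat z$, and again $F\rightarrow0$. So in case (a) the axis is fixed and equatorial.

\emph{(iv) The Bloch vectors.} Let $z_j$ and $\ell_j$ be the $z$ component and the transverse length of $r_j(1)$. Put $x_j=n\cdot r_j(1)$ in case (a) and $x_j=0$ in case (b). With $R_j(q)=(z_j^2+q^2\ell_j^2)^{1/2}$, the sum $\sum_{j\geq0}w_j[f(R_j)-f(qx_j)]$ is constant. Continue it analytically in $q^2$ through the upper half plane. For $x\geq0$ we have $\mathrm{Im}f(x+i0)=\frac\pi2(x-1)_+$, where the subscript denotes the positive part. Hence, for all $q>0$,
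\begin{equation}
K_0=\sum_{j\geq1}w_jK_j,\qquad K_j(q):=(R_j-1)_+-(q|x_j|-1)_+\geq0. \label{E19}
\end{equation}
Suppose that $K_0$ is not identically zero. Then $\ell_0>0$, and at the point $q_0$ where $R_0=1$ we have $q_0|x_0|<1$. On each side of $q_0$, Eq. (\ref{E19}) is an identity between functions that are analytic for all $q>0$. Subtracting the two identities gives
\[
R_0-1+w'(q/q_0-1)=\sum_{j\in J}w_j(R_j-1).
\]
Here $J$ consists of the $j\geq1$ with $\ell_j>0$ and $R_j(q_0)=1$, and $w'\geq0$ is the total weight of the $j\geq1$ with $q_0|x_j|=1$. For large $q$, $R_j=q\ell_j+O(1/q)$, and the constant terms give $\sum_{j\in J}w_j=1+w'$. So $J$ contains every occupied level. The vectors $r_j(q_0)$ and their mean then all have unit length, so they coincide. This gives $F=0$, a contradiction.

Thus every $K_j$ vanishes. This means that every $r_j$, including $r_0$, lies along $\hat z$ or, in case (a), along $n$. In case (b) the $r_j$ are not all equal but have equal projections on $n(q)$, so the axis is equatorial in this case too.

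\emph{(v) The state.} Fix one $q_1$ in the interval and rotate about $z$ so that $n(q_1)=\hat x$. Then $\rho(q_1,0)$ is tiled in the $x$ basis. Collect in $\chi$ the terms whose $\tau_\alpha$ commutes with $\sigma_x$. Any other term fills both rows, so it has its levels to itself. Its conditional Bloch vectors are rotations of one another about $x$ and do not lie along $x$. By step (iv) they equal $\pm c_\alpha\hat z$ with $c_\alpha\neq0$, so the rotation angles between them are $0$ or $\pi$. After the remaining phases are absorbed in $\omega_\alpha$, the state $\rho(q_1,0)$ has the form (\ref{E14}). The condition on the averages is the statement about $r_0$.

Phase damping of the qubit preserves this form. It multiplies by $q$ the blocks $P\omega_\alpha(1-P)$, their adjoints, and the $\sigma_x$ part of $\chi$. Dividing these by $q_1$ shows that $\rho$ itself has the form (\ref{E14}), and its blocks are positive because $\rho$ is. Finally, Eq. (\ref{E15}) follows from Eq. (\ref{E10}), since the last bracket there equals $f(\langle\sigma_z\rangle)$ when $\langle\sigma_x\rangle\langle\sigma_z\rangle=0$. This proves Result 4.

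Two consequences concern single trajectories. First, a discordant state outside the class (\ref{E14}) can keep its initial discord over a time interval for at most finitely many ratios $\Gamma_A/\Gamma_B$. The same holds for every discordant state if either noise is amplitude damping. Otherwise the definable set on which $\D(\rho(q,s))=\D(\rho)$ would be two dimensional and would contain an open set. Second, a state with $\rho=\Delta\rho$ is unaffected by phase damping of $B$, so for such states Result 4 also covers noise on the qubit alone. In particular, the discord that amplitude damping generates from a fully classical state \cite{Streltsov,Ciccarello} never freezes.

Our last result needs no assumption on the rates or on the type of coupling.

\textbf{Result 5.} \emph{Let $m\leq d$, and let $e^{t\mathcal{L}}$ be any Lindblad semigroup on $AB$. Either it conserves the discord of every state, or the initial states whose discord is constant on some time interval form a set of Lebesgue measure zero.}

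Each coupling of Section III takes the discord of $(|00\rangle+|11\rangle)/\sqrt2$ to zero, so the second alternative holds for all of them.

To prove the result, let $\rho>0$. Write $\rho_{kk'}=\langle k|\rho|k'\rangle$, and let $\rho^B_k=\rho_{kk}/\Tr\,\rho_{kk}$ be the conditional states. An optimal basis is stationary under rotations in each plane $(k,k')$, which gives
\begin{equation}
\Tr\left[\rho_{kk'}(\ln\rho^B_k-\ln\rho^B_{k'})\right]=0\qquad(k<k'). \label{E20}
\end{equation}
Suppose that $\rho^B_k=\rho^B_{k'}$ in an optimal basis. By strict concavity of the entropy, every vector in that plane must give the same conditional state, so the compression of $\rho$ to the plane is a product. For a given plane this condition has codimension $3(d^2-1)$, while the planes form a manifold of the smaller dimension $4(m-2)$. These degenerate states thus have measure zero.

Let $\mathcal{M}$ be the set of pairs $(\rho,\Pi)$ with $\rho>0$ and distinct conditional states that satisfy Eq. (\ref{E20}), the basis vectors being taken up to phases. The choices of $\Pi$ and of the diagonal blocks form a connected manifold, since coincidences of conditional states have codimension at least $3$. For each choice, Eq. (\ref{E20}) imposes $m(m-1)$ independent real linear conditions on the off-diagonal blocks. Positivity leaves a convex open set of solutions containing zero. As $\Pi$ has $m(m-1)$ parameters, $\mathcal{M}$ is a connected analytic manifold with the same dimension as the set of states. On it, define the analytic function
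\[
Q(\rho,\Pi)=\frac{d}{dt}\D_\Pi(e^{t\mathcal{L}}\rho)\Big|_{t=0}.
\]
Along a full rank trajectory, $\D$ is a minimum of smooth functions over a compact set. It is locally Lipschitz, and where it is differentiable its derivative is that of $\D_\Pi$ for any optimal $\Pi$.

Suppose that $Q$ vanishes identically. By Fubini's theorem, almost every trajectory is nondegenerate at almost all times, so its discord is constant. By continuity this holds for all states. Otherwise the zero set of $Q$ has measure zero in $\mathcal{M}$, and so does its projection to the states. Add the degenerate and the singular states to this projection, and call the result $\mathcal{Z}$. A trajectory that is frozen on an interval lies in $\mathcal{Z}$ at some rational time. Each $e^{t\mathcal{L}}$ is an invertible linear map, so the initial states of such trajectories lie in a countable union of null sets. This proves Result 5.

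\section{Summary}

We have shown that the freezing of quantum discord, which Khan and Ahmad found numerically to be special within one qubit-qutrit family, is confined to a set of measure zero for every coupling they consider. When the unmeasured party is coupled, relaxing noise allows no freezing, and phase damping allows it exactly for states that are tiled in an optimal basis. Such states can keep a discord arbitrarily close to $h_m$ forever while losing all their entanglement, and no state can keep more. When both parts of a qubit-qudit system are coupled, freezing without tuning of the rates requires phase damping on both sides and a state of the form (\ref{E14}).

The criteria retain the condition that the conserved basis be optimal, which we have verified for the family (\ref{E6}), for the state (\ref{E12}) and for the states of Result 3. We have not classified the general states that freeze when only the measured party is coupled, or at a single tuned ratio of the rates. For those cases Result 5 shows only that such states are exceptional.

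\end{document}
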